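\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BL}{\operatorname{BL}}

\title[A sharp global Loomis--Whitney inequality]{Factorisation and a Sharp Global
Loomis--Whitney Inequality for Arbitrary Nonlinear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove a global, diffeomorphism-invariant Loomis--Whitney inequality, with the natural
pointwise weight, for arbitrary $C^1$ maps whose fibres have complementary dimensions. No bound
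on derivatives, lower bound on transversality or algebraic structure is assumed. The maps enter
the right-hand side only through the number of regular solutions of one system of equations, and
we determine the best constant in every dimension. The proof is an explicit factorisation, obtained
by integrating seminorms along the fibres. We settle a question of Carbery, H\"anninen and
Valdimarsson: the weighted inequality they ask about holds up to a dimensional constant, and
fails with constant one. We also deduce global Brascamp--Lieb inequalities for o-minimally
definable maps, for all trilinear data and all data of corank one, a weighted convolution
estimate for surfaces, and an affine-invariant inequality of Kakeya type.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper shows that the nonlinear Loomis--Whitney inequality holds globally, with its natural
weight, as soon as one can count the ways of travelling between two points along the fibres of
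the maps. We first recall the linear inequality, which fixes the notation and dictates what the
weight has to be. Functions denoted by $f$, $g$, $G$ or $\phi$, with or without subscripts, are
nonnegative and Borel measurable.

\subsection{The linear setting}
Let $d\ge2$, let $k_1,\dots,k_d$ be positive integers with sum $n$, and put $n_j=n-k_j$. We let
linear maps act on exterior powers in the usual way, and we identify $\Lambda^m\R^m$ with $\R$.
To a linear map $L_j:\R^n\to\R^{n_j}$ we attach the $k_j$-vector $X_j$ determined by
\begin{equation}\label{X}
X_j\wedge\zeta=L_j\zeta\qquad\text{for all }\zeta\in\Lambda^{n_j}\R^n .
\end{equation}
If $L_j$ is onto, then $X_j$ is the wedge product of a basis of $\ker L_j$, and
$|X_j|^2=\det L_jL_j^*$. Otherwise $X_j=0$. The affine-invariant form of the inequality of
Loomis and Whitney \cite{LW} and Finner \cite{Fi} is
\begin{equation}\label{lin}
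\int_{\R^n}\prod_{j=1}^d f_j(L_jx)^{\frac1{d-1}}\dd x\le
|X_1\wedge\dots\wedge X_d|^{-\frac1{d-1}}\prod_{j=1}^d\Big(\int f_j\Big)^{\frac1{d-1}},
\end{equation}
and its constant is sharp; see for instance \cite{BB}.

\subsection{The nonlinear setting}
Now let $\Omega\subseteq\R^n$ be open and let $B_j:\Omega\to\R^{n_j}$ be $C^1$ maps. Let $X_j(x)$
be the $k_j$-vector attached to $\mathrm{d}B_j(x)$, and set
\[
W(x)=|X_1(x)\wedge\dots\wedge X_d(x)| .
\]
The counterpart of \eqref{lin}, on a Borel set $E\subseteq\Omega$, is
\begin{equation}\label{goal}
\bigg(\int_E\Big(W(x)\prod_{j=1}^d f_j(B_jx)\Big)^{\frac1{d-1}}\dd x\bigg)^{d-1}
\le A\prod_{j=1}^d\int f_j .
\end{equation}
If the $f_j$ are treated as densities, \eqref{goal} is unchanged by diffeomorphisms of the domain
and of each target. One would therefore like a bound for $A$ with the same invariance. The
results known to us are of three kinds.

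\medskip\noindent
(i) {\bf Perturbative results.} Local inequalities near a point where $W\ne0$ begin with Bennett,
Carbery and Wright \cite{BCW}. They were extended to $C^{1,\beta}$ maps in \cite{BHT} and
\cite{BB}, and to all Brascamp--Lieb data in \cite{BBBCF}. Global versions under uniform
transversality hypotheses appear in \cite{KoSt} and \cite{KS}.

\medskip\noindent
(ii) {\bf Algebraic results.} Guth's polynomial method \cite{Guth}, as developed by Zhang
\cite{Z} and Zorin-Kranich \cite{ZK}, led Duncan \cite{Du} to global Brascamp--Lieb inequalities
with the pointwise weight. These concern maps of an algebraic nature, and the constant depends on
their degrees.

\medskip\noindent
(iii) {\bf Transport results.} He and Jian \cite{HJ}, and Brazitikos and Carbery \cite{BC}, have
recently treated curved fibres by optimal transport, in the wider setting of Kakeya inequalities.
Their constants depend on bounds for second derivatives, and transversality enters with twice the
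exponent that it has in \eqref{goal}.

\medskip
Closest to the present paper is Section~9.3 of the work of Carbery, H\"anninen and Valdimarsson
\cite{CHV} on multilinear duality. They assume that the fibres are connected curves and that the
map obtained by flowing successively along $X_n,\dots,X_1$ from any point is injective. By a
telescoping factorisation they obtain \eqref{goal} with $A=1$, but with $W$ replaced by a smaller,
nonlocal weight, namely an infimum of Jacobians of these iterated flows. They ask whether $W$
itself can be used on a sufficiently small domain.

\subsection{The main theorem}

\begin{definition}
Let $y\in\R^{n_1}$ and $z\in\R^{n_d}$. A {\bf chain} in $E$ from $y$ to $z$ is a solution
$(x_1,\dots,x_{d-1})\in E^{d-1}$ of
\begin{equation}\label{chain}
B_1x_1=y,\qquad B_jx_{j-1}=B_jx_j\quad(2\le j\le d-1),\qquad B_dx_{d-1}=z .
\end{equation}
This is a system of $(d-1)n$ equations in $(d-1)n$ unknowns. A chain is {\bf regular} if the
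Jacobian of the system does not vanish at it. We write $N_E(y,z)$ for the number of regular
chains in $E$ from $y$ to $z$.
\end{definition}

Put
\[
r_j=\binom{n_j}{k_1+\dots+k_{j-1}},\qquad \kappa=\prod_{j=2}^{d-1}r_j .
\]
For three families of curves in $\R^3$ we have $\kappa=2$.

\begin{thm}\label{main}
For all $C^1$ maps $B_j:\Omega\to\R^{n_j}$, all Borel sets $E\subseteq\Omega$ and all $f_j$,
\begin{equation}\label{mainineq}
\bigg(\int_E\Big(W\prod_{j=1}^d f_j\circ B_j\Big)^{\frac1{d-1}}\bigg)^{d-1}
\le\kappa\,\Big(\iint N_E(y,z)f_1(y)f_d(z)\dd y\dd z\Big)\prod_{j=2}^{d-1}\int f_j .
\end{equation}
For every choice of $k_1,\dots,k_d$, the constant $\kappa$ is best possible.
\end{thm}

When $d=2$ the two sides are equal, by the area formula. So Theorem~\ref{main} may be read as a
multilinear extension of that formula.

\begin{cor}\label{cor}
If $N_E\le N$ almost everywhere, then \eqref{goal} holds with $A=\kappa N$.
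\end{cor}

For $d=3$ and every positive integer $N$, equality is attained in Corollary~\ref{cor}; see
Section~\ref{best}.

\subsection{Examples}

\begin{example}[Injective flows]\label{exinj}
Under the hypotheses of \cite{CHV} described above, $N_E\le1$. Indeed, fix $x_0\in B_1^{-1}(y)$
and $x_n\in B_n^{-1}(z)$. Distinct chains from $y$ to $z$ give distinct tuples of times for which
the iterated flow carries $x_n$ to $x_0$. So \eqref{goal} holds with $A=\kappa$, whatever the size
of the domain. We show in Section~\ref{LWrev} that it can fail with $A=1$ on arbitrarily small
domains.
\end{example}

\begin{example}[Polynomials and fewnomials]
If the components of the $B_j$ are polynomials, B\'ezout's theorem bounds $N_E$ by the product of
their degrees. This gives an elementary proof of Duncan's inequality for such maps and these
data, with an explicit constant. Khovanskii's theorem \cite{Kh} bounds $N_E$ on the positive
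orthant in terms of $n$ and the number of monomials alone. There we obtain a constant which is
independent of the degrees.
\end{example}

\begin{example}[Definable maps]\label{exdef}
Suppose that the $B_j$ are definable in an o-minimal structure \cite{vdD}. This includes
real-analytic maps on a closed ball, and maps built from polynomials, $\exp$ and $\log$, whose
weight $W$ may vanish to infinite order. Regular solutions of a square system are isolated, and
the discrete members of a definable family of sets have uniformly bounded cardinality. Hence
$N_E$ is bounded and \eqref{goal} holds, uniformly over any definable family of maps.
\end{example}

\subsection{Structure and scope of the paper}
Part 1 contains the proof of Theorem~\ref{main}. In Section~\ref{statement} we state a
factorisation theorem and deduce the inequality from it. In Section~\ref{details} we construct
the factorisation, and in Section~\ref{best} we treat sharpness. Part 2 gives the applications.

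Two limitations should be stated. We do not obtain a theorem for all Brascamp--Lieb data:
Section~\ref{BLrev} reaches those with three maps and those of corank one. Nor do we obtain a
full multilinear Kakeya theorem: in Section~\ref{MKrev} only two of the $d$ maps are replaced by
families.

\part{The factorisation and the main theorem}

\section{Statement and discussion of the factorisation}\label{statement}

Suppose that the $B_j$ are submersions. Let $\sigma_{j,y}$ be the measure
$|X_j|^{-1}\mathcal H^{k_j}$ on the fibre $B_j^{-1}(y)$. For a function $g$ on $E$ put
\[
T_j^*g(y)=\int_E g\dd\sigma_{j,y}.
\]
The coarea formula says that
\begin{equation}\label{coarea}
\int_E g\cdot(f\circ B_j)=\int f\cdot T_j^*g .
\end{equation}

\begin{thm}[Factorisation theorem]\label{fact}
Let the $B_j$ be $C^1$ submersions, let $E\subseteq\Omega$ be compact, and let $\phi$ be a bounded
function on $\R^{n_1}$. There are functions $g_2,\dots,g_d$ on $E$ such that
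\begin{align}
W\cdot(\phi\circ B_1)&\le g_2\cdots g_d&&\text{a.e. on }E,\label{f1}\\
T_j^*g_j&\le r_j&&\text{for }2\le j\le d-1,\label{f2}\\
T_d^*g_d(z)&=\int N_E(y,z)\phi(y)\dd y&&\text{for a.e. }z.\label{f3}
\end{align}
\end{thm}

\begin{proof}[Proof of inequality \eqref{mainineq}]
Only the open set $\{W>0\}$ contributes to the left-hand side, and on it each $B_j$ is a
submersion. Moreover $N_E$ increases with $E$. By inner regularity and monotone convergence we may
thus assume that $\Omega=\{W>0\}$, that $E$ is compact and that $f_1$ is bounded. Apply
Theorem~\ref{fact} with $\phi=f_1$. By \eqref{f1}, H\"older's inequality and \eqref{coarea}, the
left-hand side of \eqref{mainineq} is at most
\[
\bigg(\int_E\prod_{j=2}^d\big(g_j\cdot(f_j\circ B_j)\big)^{\frac1{d-1}}\bigg)^{d-1}
\le\prod_{j=2}^d\int f_j\cdot T_j^*g_j .
\]
Now use \eqref{f2} and \eqref{f3}.
\end{proof}

\begin{remark}
The duality theory of \cite{CHV} shows, nonconstructively, that \eqref{goal} is equivalent to a
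factorisation property of $L^d$. Theorem~\ref{fact} supplies the factors. Given a bounded $G$ on
$E$, take $\phi=T_1^*(G^d)$ and $g_1=G^d/(\phi\circ B_1)$, with $g_1=0$ where the denominator
vanishes. Then $WG^d\le g_1\cdots g_d$ a.e. and $T_1^*g_1\le1$. If $N_E\le N$ a.e., then
$T_d^*g_d\le N\|G\|_d^d$ a.e.
\end{remark}

\begin{remark}\label{manifolds}
No connectedness is assumed. Theorem~\ref{main} therefore also holds for maps between $C^1$
manifolds equipped with positive continuous densities, with $W^{-1/(d-1)}$ defined as the best
constant in the linearised inequality. To see this, restrict to $\{W>0\}$, discard closed null
sets so that each manifold becomes a countable disjoint union of charts, and change variables.
\end{remark}

\begin{remark}
The theorem extends to maps which are only approximately differentiable almost everywhere, such
as Lipschitz or Sobolev maps. Chains are then counted within a Borel set $E$ of points of
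approximate differentiability. Indeed, up to a null set $E$ is an increasing union of compact sets
on which the maps and their derivatives agree with those of $C^1$ maps
\cite[3.1.8, 3.1.16]{Fe}.
\end{remark}

Here is the idea of the construction. If one integrates a function along the fibres of
$B_1,B_2,\dots$ in turn, the successive quotients telescope, and each has integral at most one
on its fibres. This is the argument of \cite{CHV}; the same iterated flows underlie Christ's
method of refinements \cite{Ch}. The last integral is an integral over chains. To evaluate it one
needs the Jacobian of a chain, which involves derivatives at several distant points and may be
far smaller than $W$.

We integrate a seminorm on multivectors instead of a function. It records how the surfaces swept
out so far are oriented, much as Guth's directional areas \cite{Guth} do for a hypersurface. The
Jacobian of the chain then appears exactly. The successive quotients remain integrable along the
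fibres because the seminorms live on spaces of finite dimension.

\section{Details of the proof}\label{details}

\subsection{Preliminaries}
The following is a consequence of Auerbach's lemma. Bounds of this type are familiar in the
theory of sampling as bounds on total sensitivity; compare \cite{LS}.

\begin{lem}\label{auerbach}
Let $(q_s)$ be a measurable family of seminorms on $\R^r$, indexed by a measure space
$(S,\sigma)$, and suppose that $Q=\int q_s\dd\sigma(s)$ is finite. Put
\[
g(s)=\sup\{q_s(\omega)/Q(\omega):\omega\in\mathbb Q^r,\ Q(\omega)>0\},
\]
with $\sup\emptyset=0$. Then $\int g\dd\sigma\le r$, and for almost every $s$ we have
$q_s\le g(s)Q$ on all of $\R^r$.
\end{lem}

\begin{proof}
Let $Z$ be the kernel of $Q$. For almost every $s$, the seminorm $q_s$ vanishes on a basis of
$Z$, and hence on $Z$. By Auerbach's lemma \cite[Proposition 1.c.3]{LT}, the normed space
$(\R^r/Z,Q)$ has a basis of unit vectors $u_i$ whose coordinate functionals have norm one. So for
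almost every $s$,
\[
q_s(\omega)\le Q(\omega)\sum_i q_s(u_i)\qquad\text{for all }\omega .
\]
Thus $g(s)\le\sum_iq_s(u_i)$, and $\int g\dd\sigma\le\sum_iQ(u_i)\le r$. For the same $s$, the
inequality $q_s\le g(s)Q$ holds off $Z$ by continuity, and on $Z$ because both sides vanish.
\end{proof}

From now on we are in the setting of Theorem~\ref{fact}. Write
\[
K_j=k_1+\dots+k_j,\qquad l_j=n-K_j,
\]
so that $K_{j-1}+l_j=n_j$ and $\dim\Lambda^{l_j}\R^{n_j}=r_j$. If $\zeta$ and $\zeta'$ are
multivectors whose degrees add up to $n_j$, then \eqref{X} gives
\begin{equation}\label{wedge}
X_j(x)\wedge\zeta\wedge\zeta'=\mathrm dB_j(x)\zeta\wedge\mathrm dB_j(x)\zeta' .
\end{equation}
In particular $X_j(x)\wedge\zeta$ depends on $\zeta$ only through $\mathrm dB_j(x)\zeta$. Let
$R_j=\mathrm dB_j^*(\mathrm dB_j\,\mathrm dB_j^*)^{-1}$, a continuous right inverse of
$\mathrm dB_j$.

\subsection{Construction of the factors}
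For $x\in E$ and $1\le j\le d-1$ we define a seminorm $\|\cdot\|_{j,x}$ on $\Lambda^{l_j}\R^n$.
The first is
\begin{equation}\label{start}
\|\zeta\|_{1,x}=\phi(B_1x)\,|X_1(x)\wedge\zeta| .
\end{equation}
For $2\le j\le d-1$, $\omega\in\Lambda^{l_j}\R^{n_j}$ and $\zeta\in\Lambda^{l_j}\R^n$, put
\begin{equation}\label{rec}
\begin{aligned}
q_{j,x}(\omega)&=\|X_j(x)\wedge R_j(x)\omega\|_{j-1,x},\\
Q_{j,y}(\omega)&=\int_E q_{j,x}(\omega)\dd\sigma_{j,y}(x),\\
\|\zeta\|_{j,x}&=Q_{j,B_jx}\big(\mathrm dB_j(x)\zeta\big).
\end{aligned}
\end{equation}
Since $E$ is compact and $B_j$ is a submersion, $\sigma_{j,y}(E)$ is bounded in $y$. All these
seminorms are therefore finite and uniformly bounded, and they are Borel functions of $x$ or $y$.

For $2\le j\le d-1$ define
\[
g_j(x)=\sup_\omega\frac{q_{j,x}(\omega)}{Q_{j,B_jx}(\omega)},
\]
where $\omega$ runs over the multivectors with rational coordinates for which the denominator is
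positive. This is a Borel function. Lemma~\ref{auerbach}, applied on each fibre of $B_j$, gives
\eqref{f2}. It also gives $q_{j,x}\le g_j(x)Q_{j,B_jx}$ almost everywhere on each fibre, and so,
by \eqref{coarea}, almost everywhere on $E$. We evaluate this at $\omega=\mathrm dB_j(x)\zeta$ and
use the observation following \eqref{wedge}. The result is that, for almost every $x\in E$,
\begin{equation}\label{step}
\|X_j(x)\wedge\zeta\|_{j-1,x}\le g_j(x)\,\|\zeta\|_{j,x}
\qquad\text{for all }\zeta\in\Lambda^{l_j}\R^n .
\end{equation}

Now let
\[
a_j(x)=\|X_{j+1}(x)\wedge\dots\wedge X_d(x)\|_{j,x}\quad(1\le j\le d-1),
\qquad g_d=a_{d-1}.
\]
Then $a_1=W\cdot(\phi\circ B_1)$, and \eqref{step} gives $a_{j-1}\le g_ja_j$ a.e. This proves
\eqref{f1}.

\subsection{Counting chains}
It remains to prove \eqref{f3}. Given $x_1,\dots,x_j\in\Omega$, define
$\eta_j=\eta_j(x_1,\dots,x_j)\in\Lambda^{K_j}\R^n$ by $\eta_1=X_1(x_1)$ and
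\begin{equation}\label{eta}
\eta_j\wedge\zeta=\mathrm dB_j(x_{j-1})\eta_{j-1}\wedge\mathrm dB_j(x_j)\zeta
\qquad\text{for all }\zeta\in\Lambda^{l_j}\R^n .
\end{equation}

\begin{lem}\label{unfold}
For $1\le j\le d-1$ and $x_j\in E$,
\[
\|\zeta\|_{j,x_j}=\int_E\!\cdots\!\int_E\phi(B_1x_1)\,|\eta_j\wedge\zeta|
\dd\sigma_{2,B_2x_2}(x_1)\cdots\dd\sigma_{j,B_jx_j}(x_{j-1}).
\]
\end{lem}

\begin{proof}
For $j=1$ there are no integrals, and this is \eqref{start}. Assume the formula for $j-1$. By
\eqref{wedge}, at the point $x_{j-1}$ we have
\[
|\eta_{j-1}\wedge X_j\wedge R_j\omega|=|\mathrm dB_j\eta_{j-1}\wedge\omega| .
\]
When $\omega=\mathrm dB_j(x_j)\zeta$, the right-hand side equals $|\eta_j\wedge\zeta|$ by
\eqref{eta}. Substituting in \eqref{rec} gives the formula for $j$.
\end{proof}

Fix $y\in\R^{n_1}$, and for $1\le j\le d-1$ let
\[
\mathcal C_j=\{(x_1,\dots,x_j)\in\Omega^j:\ B_1x_1=y,\ B_ix_{i-1}=B_ix_i\text{ for }2\le i\le j\}.
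\]
Since the $B_i$ are submersions, $\mathcal C_j$ is a $C^1$ manifold of dimension $K_j$. For
$j\geq 2$, the projection $\mathcal C_j\to\mathcal C_{j-1}$ is a submersion whose fibres are
fibres of $B_j$. We equip $\mathcal C_j$ with the measure
\[
\mathrm d\mu_{j,y}=\mathrm d\sigma_{j,B_jx_{j-1}}(x_j)\cdots
\dd\sigma_{2,B_2x_1}(x_2)\dd\sigma_{1,y}(x_1),
\]
which has a positive continuous density in every chart. Let $\Psi_j:\mathcal C_j\to\Omega$ send a
tuple to its last entry.

\begin{lem}\label{jac}
If $\tau_j$ is a tangent $K_j$-vector to $\mathcal C_j$ to which $\mu_{j,y}$ gives volume one,
then $\mathrm d\Psi_j\,\tau_j=\pm\eta_j$.
\end{lem}

\begin{proof}
The measure $\sigma_{i,B_ix}$ gives volume one to the tangent $k_i$-vector $X_i(x)$. This settles
the case $j=1$.

For $j\ge2$ write $\tau_{j-1}=t_1\wedge\dots\wedge t_{K_{j-1}}$ and
$X_j(x_j)=u_1\wedge\dots\wedge u_{k_j}$. Choose $v_a\in\R^n$ with
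\[
\mathrm dB_j(x_j)v_a=\mathrm dB_j(x_{j-1})\,\mathrm d\Psi_{j-1}t_a .
\]
The vectors $(0,u_b)$ and $(t_a,v_a)$ form a basis of the tangent space to $\mathcal C_j$. The
former span unit volume in the fibre of the projection, and the latter lift a basis of unit
volume in the base. So the whole basis has volume one. With
$v=v_1\wedge\dots\wedge v_{K_{j-1}}$, it follows that
$\mathrm d\Psi_j\,\tau_j=\pm X_j(x_j)\wedge v$. By \eqref{wedge} and the inductive hypothesis,
\[
X_j(x_j)\wedge v\wedge\zeta=\mathrm dB_j(x_j)v\wedge\mathrm dB_j(x_j)\zeta
=\pm\,\mathrm dB_j(x_{j-1})\eta_{j-1}\wedge\mathrm dB_j(x_j)\zeta
\]
for every $\zeta\in\Lambda^{l_j}\R^n$, with a sign independent of $\zeta$. Comparison with
\eqref{eta} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{f3}]
The manifold $\mathcal C_{d-1}$ has dimension $K_{d-1}=n_d$. By Lemma~\ref{jac} and \eqref{X},
the Jacobian of $B_d\circ\Psi_{d-1}:\mathcal C_{d-1}\to\R^{n_d}$ with respect to $\mu_{d-1,y}$ is
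\[
J=|\mathrm dB_d(x_{d-1})\eta_{d-1}|=|\eta_{d-1}\wedge X_d(x_{d-1})| .
\]
The kernel of the derivative of this map is the solution space of the linearisation of
\eqref{chain}. Hence a chain is regular precisely when $J\ne0$. For any $f$, the area formula
gives
\[
\int_{\mathcal C_{d-1}\cap E^{d-1}}f(B_dx_{d-1})\,J\dd\mu_{d-1,y}=\int N_E(y,z)f(z)\dd z .
\]
Multiply by $\phi(y)$ and integrate in $y$. By the coarea formula,
$\mathrm d\sigma_{1,y}(x_1)\dd y$ becomes $\mathrm dx_1$. Also, the measure
\[
\mathrm d\sigma_{j,B_jx}(x')\dd x=\int_{\R^{n_j}}\mathrm d\sigma_{j,w}(x')\dd\sigma_{j,w}(x)\dd w
\]
is symmetric in $x$ and $x'$. Using this for $j=2,\dots,d-1$ in turn, we may integrate in the
order of Lemma~\ref{unfold}, with Lebesgue measure $\mathrm dx_{d-1}$ outermost. That lemma, with
$j=d-1$ and $\zeta=X_d(x_{d-1})$, then yields
\begin{equation}\label{count}
\int_E\|X_d(x)\|_{d-1,x}\,f(B_dx)\dd x=\iint N_E(y,z)\phi(y)f(z)\dd y\dd z .
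\end{equation}
Since $g_d(x)=\|X_d(x)\|_{d-1,x}$ and $f$ is arbitrary, \eqref{f3} follows from \eqref{coarea}.
This completes the proof of Theorem~\ref{fact}.
\end{proof}

\section{The best constant}\label{best}

Write points of $\R^n$ as $(x^1,\dots,x^d)$ with $x^j\in\R^{k_j}$, and let $\pi_j$ delete $x^j$.
For $2\le j\le d-1$, let $\mathcal S_j$ be the collection of subsets of $\{1,\dots,n_j\}$ with
$K_{j-1}$ elements, so that $\#\mathcal S_j=r_j$. For $s\in\mathcal S_j$, fix a permutation matrix
$P_s$ which sends the first $K_{j-1}$ basis vectors of $\R^{n_j}$ to those indexed by $s$. By
{\em copies} of a cube we mean disjoint translates of the open unit cube, each carrying its own
coordinates.

\subsection{Sharpness in Theorem~\ref{main}}
We may assume that $d\ge3$. For integers $m_j\geq 2$, to be chosen, let
\[
D_j=\operatorname{diag}\big(m_j^{\,l_j}I_{K_{j-1}},\ m_j^{-K_{j-1}}I_{l_j}\big),
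\]
which has determinant one. Up to null sets, the box $P_sD_j(0,1)^{n_j}$ and the unit cube are
unions of the same number of open cubes of side $m_j^{-K_{j-1}}$. Rearranging these by
translations, we obtain a bijection $\Phi_{j,s}$ between open subsets of full measure in
$(0,1)^{n_j}$, with constant derivative $P_sD_j$.

Let $\Omega$ consist of $\kappa$ copies of $(0,1)^n$, labelled by
$(s_2,\dots,s_{d-1})\in\prod\mathcal S_j$. On each copy put $B_1=\pi_1$ and $B_d=\pi_d$. For
$2\le j\le d-1$, let $B_j$ be $\Phi_{j,s_j}\circ\pi_j$, with values in a copy of $(0,1)^{n_j}$
labelled by $(s_i)_{i\ne j}$. Remove from $\Omega$ the closed null set where one of these maps is
undefined. Then $W=1$. Take $f_1=f_d=1$. For the other $j$, let $f_j$ be the characteristic
function of $B_j(\Omega)$, so that $\int f_j=\kappa/r_j$.

Carry out the construction of Section~\ref{details} with $\phi=1$ on a compact set
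$E\subseteq\Omega$. For $2\le j\le d-1$, a fibre of $B_j$ meets at most one copy for each value
of $s_j$, and meets it in a set of measure at most one. It follows from \eqref{rec} that
$\|\zeta\|_{j-1,x}\le C_{j-1}|\zeta|$, where $C_{j-1}$ depends only on $n$ and
$m_2,\dots,m_{j-1}$.

Let $x$ and $x'$ lie on the same fibre of $B_j$, and let their $j$th labels be $s$ and $s'$. Put
$\Xi=X_{j+1}\wedge\dots\wedge X_d$, which is constant up to sign. In the integral defining
$a_j(x)$, the integrand at $x'$ is $\|X_j\wedge\zeta\|_{j-1,x'}$, where
\[
\pi_j\zeta=\pm D_j^{-1}P_{s'}^{-1}P_sD_j\,\pi_j\Xi .
\]
If $s'=s$, the integrand is $a_{j-1}(x')$. Suppose that $s'\ne s$. Up to sign, $\pi_j\Xi$ is the
wedge product of the last $l_j$ basis vectors, and $P_{s'}^{-1}P_s$ takes it to a different
coordinate $l_j$-vector. The eigenvalue of $D_j$ on the latter is at least $m_j$ times its
eigenvalue on $\pi_j\Xi$. Hence $|X_j\wedge\zeta|=|\pi_j\zeta|\le1/m_j$. Altogether,
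\[
\sup a_j\le\sup a_{j-1}+r_jC_{j-1}/m_j .
\]
Since $a_1=1$, given $\varepsilon>0$ we can choose $m_2,m_3,\dots$ in turn, independently of $E$,
so that $a_{d-1}\le1+\varepsilon$. By \eqref{count}, $\iint N_E\le(1+\varepsilon)\kappa$. If
\eqref{mainineq} holds with $c$ in place of $\kappa$, then
\[
|E|^{d-1}\le c\,(1+\varepsilon)\kappa\prod_{j=2}^{d-1}\frac{\kappa}{r_j}
=c\,(1+\varepsilon)\kappa^{d-2}.
\]
Letting $|E|\to\kappa$ and then $\varepsilon\to0$ gives $c\ge\kappa$. The proof of
Theorem~\ref{main} is complete. \qed

\subsection{Equality in Corollary~\ref{cor} when $d=3$}
Let $E=\Omega$ consist of $\kappa N$ copies of $(0,1)^n$, labelled by
$(s,\nu)\in\mathcal S_2\times\{1,\dots,N\}$. Let $B_1=\pi_1$ map them all to a single cube. Let
$B_2=P_s\pi_2$ map to a copy labelled by $\nu$, and let $B_3=\pi_3$ map to a copy labelled by
$s$. Then $W=1$. By \eqref{eta}, a chain $(x_1,x_2)$ is regular exactly when its two points have
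the same label $s$. So there is one regular chain for each $\nu$, and $N_E=N$ on
$B_1(\Omega)\times B_3(\Omega)$. For the characteristic functions of the sets $B_j(\Omega)$, the
left-hand side of \eqref{goal} is $(\kappa N)^2$, while $\prod\int f_j=\kappa N$. Thus equality
holds with $A=\kappa N$.

\part{Applications}

\section{The question of Carbery, H\"anninen and Valdimarsson}\label{LWrev}

Example~\ref{exinj} shows that the inequality asked about in \cite[Section 9.3]{CHV} is true up
to a dimensional constant. The constant cannot be taken to be one, even locally.

\begin{prop}
There are real-analytic submersions $B_1,B_2,B_3$ from a neighbourhood of $0\in\R^3$ to $\R^2$,
with $W(0)\ne0$, for which \eqref{goal} fails with $A=1$ on every neighbourhood $E$ of $0$.
\end{prop}

\begin{proof}
By invariance we may work on manifolds. Give $SO(3)$ the left-invariant metric in which the
infinitesimal rotations about $e_1,e_2,e_3$ are orthonormal, and let $B_j(R)=Re_j\in\mathbb S^2$.
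In suitable orthonormal bases, the derivatives of these maps at any point are the three
coordinate projections. So $W=1$ with respect to Riemannian volume.

Parametrise rotations near the identity by the unit quaternions $(\sqrt{1-|x|^2},x)$, with
$x\in\R^3$. The volume element is $8(1-|x|^2)^{-1/2}\dd x$, and
$Re_j\cdot e_j=1-2(|x|^2-x_j^2)$. Take $f_j(u)=e^{-t(1-u\cdot e_j)}$ with $t$ large. Then
$\int_{\mathbb S^2}f_j\le2\pi/t$ and $\prod_jf_j(B_jR)^{1/2}=e^{-2t|x|^2}$. For some $c>0$
depending on $E$,
\[
\int_E\prod_{j=1}^3(f_j\circ B_j)^{1/2}\ge8\int_Ee^{-2t|x|^2}\big(1+\tfrac12|x|^2\big)\dd x
=\Big(\frac{2\pi}t\Big)^{3/2}\Big(1+\frac3{8t}\Big)-O(e^{-ct}).
\]
For large $t$ this exceeds $\prod_j(\int f_j)^{1/2}$.
\end{proof}

\section{Brascamp--Lieb inequalities revisited}\label{BLrev}

For linear maps $\mathbf L=(L_1,\dots,L_m)$ on $\R^n$ and exponents $\mathbf p$, let
$\BL(\mathbf L,\mathbf p)\in(0,\infty]$ be the best constant in
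\[
\int\prod_j(f_j\circ L_j)^{p_j}\le\BL(\mathbf L,\mathbf p)\prod_j\Big(\int f_j\Big)^{p_j}.
\]
By \cite{BCCT}, for surjective $L_j$ it is finite if and only if
$\dim U\le\sum p_j\dim L_jU$ for every subspace $U$, with equality for $U=\R^n$. The next theorem
takes Duncan's inequality \cite{Du} beyond algebraic maps for two classes of data. In this section
the $n_j$ are arbitrary positive integers.

\begin{thm}\label{BL}
Let $B_j:\Omega\to\R^{n_j}$, $1\le j\le m$, be $C^1$ maps definable in an o-minimal structure, and
let $p_j>0$. Suppose either that {\rm(a)} $n_j=n-1$ for all $j$, or that {\rm(b)} $m=3$. Then
\[
\int_\Omega\prod_{j=1}^mf_j(B_jx)^{p_j}\,\frac{\mathrm dx}{\BL(\mathrm d\mathbf B(x),\mathbf p)}
\le C\prod_{j=1}^m\Big(\int f_j\Big)^{p_j},
\]
where $C$ is uniform over any definable family of maps.
\end{thm}

\begin{proof}
Write $w(x)=1/\BL(\mathrm d\mathbf B(x),\mathbf p)$ and $L_j=\mathrm dB_j(x)$. We bound $w$ at
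points where it is positive; there each $L_j$ is onto.

\medskip\noindent
(a) The finiteness conditions imply that $\sum p_j=n/(n-1)$ and that the vectors $X_j$ span
$\R^n$. Testing on Gaussians gives
\[
w^2\le(\det S)^{\frac1{n-1}}\prod_j\langle S^{-1}X_j,X_j\rangle^{p_j}
\]
for every positive definite $S$; this is \cite[Lemma 2.1]{HJ} with $H=S^{-1}$. Take
$S=\sum_je^{t_j}X_j\otimes X_j$ with $t\in\R^m$, so that
$\langle S^{-1}X_j,X_j\rangle\le e^{-t_j}$. For each $n$-element set $I\subseteq\{1,\dots,m\}$ let
$W_I=|\bigwedge_{j\in I}X_j|$. The Cauchy--Binet formula gives
\[
w^{2(n-1)}\le\binom mn\inf_t\,\max_I\ W_I^2\,e^{\langle t,\mathbf 1_I-(n-1)\mathbf p\rangle}
=\binom mn\max_{\theta\in\Theta}\prod_IW_I^{2\theta_I}.
\]
The equality is linear programming duality, and $\Theta$ is the polytope of probability vectors
$(\theta_I)$ with $\sum_I\theta_I\mathbf 1_I=(n-1)\mathbf p$. This polytope does not depend on
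$x$, and the maximum is attained at one of its vertices. Summing over the vertices $\theta$,
\[
w\prod_j(f_j\circ B_j)^{p_j}\le C\sum_\theta\prod_I
\Big(W_I\prod_{j\in I}f_j\circ B_j\Big)^{\frac{\theta_I}{n-1}} .
\]
H\"older's inequality and Example~\ref{exdef} now give the result.

\medskip\noindent
(b) A triple of subspaces of $\R^n$ is a direct sum of one-dimensional triples and of planes
containing three distinct lines; this is the case $D_4$ of Gabriel's theorem \cite{Ga}. Apply it
to the kernels of the $L_j$. It follows that there are only finitely many triples $\mathbf L$ of
surjections, up to the equivalence $L_j\mapsto M_jL_jM$ with $M$ and $M_j$ invertible.

Fix a class on which $\BL(\cdot,\mathbf p)$ is finite. The constant of a direct sum is finite
exactly when that of each summand is, by Fubini's theorem and by testing on tensor products. So
the exponents $\mathbf u$ with $\BL(\mathbf L,\mathbf u)<\infty$ form a polytope, cut out of
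$[0,1]^3$ by the following equations:
\begin{itemize}
\item $\sum_{j\in S}u_j=1$ for each one-dimensional summand, where $S$ indexes the maps which do
not vanish on that summand;
\item $u_1+u_2+u_3=2$, if there is a two-dimensional summand.
\end{itemize}
An invertible $3\times3$ matrix of zeros and ones has determinant $\pm1$, unless its rows are
the three vectors with exactly two ones. Hence each vertex either lies in $\{0,1\}^3$ or equals
$(\frac12,\frac12,\frac12)$. In the second case all three two-element sets $S$ occur, so the
kernels have positive dimensions, and these dimensions add up to $n$.

Write $\mathbf p=\sum\theta_{\mathbf u}\mathbf u$ as a convex combination of vertices. An
equivalence multiplies $\BL(\mathbf L,\mathbf u)$ by $|\det M|^{-1}\prod|\det M_j|^{-u_j}$.
Therefore
\[
\BL(\mathbf L,\mathbf p)^{-1}=c\prod_{\mathbf u}\BL(\mathbf L,\mathbf u)^{-\theta_{\mathbf u}}
\]
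with $c$ constant on the class. Summing over the classes and using H\"older's inequality, we see
that it suffices to prove the weighted inequality at each vertex. If $\mathbf u=\mathbf 1_S$, the
weight is the Jacobian of the map $(B_j)_{j\in S}$ into $\R^n$. The area formula then applies,
with multiplicity bounded as in Example~\ref{exdef}. If $\mathbf u=(\frac12,\frac12,\frac12)$, the
weight is $W^{1/2}$, and Corollary~\ref{cor} applies.
\end{proof}

Definability was used only to bound the number of regular solutions of finitely many systems.
Any other hypothesis giving such bounds would serve.

\section{Convolution of surface measures}

The next result is a global form, with a pointwise weight, of the estimate of Bejenaru, Herr and
Tataru \cite{BHT}; compare \cite{KoSt} and \cite{KS}. The surfaces need not be transversal
everywhere.

\begin{thm}
Let $S_1,S_2,S_3\subseteq\R^3$ be $C^1$ surfaces with unit normals $\nu_j$ and surface measures
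$\lambda_j$. Suppose that, for all $a,b\in\R^3$, the surfaces $a-S_1$, $S_2$ and $b-S_3$ have at
most $N$ points of transversal intersection. Put
$\theta=|\nu_1(\xi_1)\wedge\nu_2(\xi_2)\wedge\nu_3(\xi_3)|$. Then
\[
\int_{\{\theta>0\}}\theta^{1/2}\,\delta(\xi_1+\xi_2+\xi_3)
\prod_{j=1}^3f_j(\xi_j)\dd\lambda_j(\xi_j)\le\sqrt{2N}\prod_{j=1}^3\|f_j\|_{L^2(S_j)} .
\]
\end{thm}

\begin{proof}
The integral is taken over the three-dimensional manifold on which $\xi_1+\xi_2+\xi_3=0$ and
$\theta>0$. We apply Remark~\ref{manifolds} to the maps $B_j(\xi_1,\xi_2,\xi_3)=\xi_j$.

In the linearised problem each $S_j$ is replaced by the plane $\nu_j^\perp$. The substitution
$\xi'=(\nu_i\cdot\xi)_{i=1}^3$ takes these planes to the coordinate planes, for which the best
constant is one. Under it $\mathrm d\lambda_j=\theta^{-1}\mathrm d\lambda_j'$ and
$\delta(\xi)=\theta\,\delta(\xi')$. So the linearised inequality has best constant
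$\theta^{-2}\theta^{3/2}=\theta^{-1/2}$, which means that $W=\theta$.

A chain from $y\in S_1$ to $z\in S_3$ consists of the points $(y,\xi,-y-\xi)$ and
$(-z-\xi,\xi,z)$, where $\xi\in(-z-S_1)\cap S_2\cap(-y-S_3)$. It is regular exactly when this
intersection is transversal at $\xi$. Now apply Corollary~\ref{cor}, with $\kappa=2$, to the
functions $f_j^2$.
\end{proof}

\section{Kakeya inequalities revisited}\label{MKrev}

Since \eqref{step} holds for all $\zeta$ at once, the first and last maps may be replaced by
arbitrary finite families, with the sums placed inside the fractional power.

\begin{thm}
Let $B_{1,a}$, $B_2,\dots,B_{d-1}$ and $B_{d,b}$ be $C^1$ submersions on $\Omega$, with
dimensions as in Theorem~\ref{main}, where $a$ and $b$ range over finite sets. Let $W_{ab}$ be
the weight attached to $(B_{1,a},B_2,\dots,B_{d-1},B_{d,b})$, and suppose that each of these
tuples has $N_\Omega\le N$ almost everywhere. Then
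\begin{multline*}
\bigg(\int_\Omega\Big(\sum_{a,b}W_{ab}\,(f_{1,a}\circ B_{1,a})(f_{d,b}\circ B_{d,b})
\prod_{j=2}^{d-1}f_j\circ B_j\Big)^{\frac1{d-1}}\bigg)^{d-1}\\
\le\kappa N\Big(\sum_a\int f_{1,a}\Big)\Big(\sum_b\int f_{d,b}\Big)\prod_{j=2}^{d-1}\int f_j .
\end{multline*}
\end{thm}

\begin{proof}
As before, restrict to a compact set $E$ and to bounded $f_{1,a}$. Start the recursion
\eqref{rec} from
\[
\|\zeta\|_{1,x}=\sum_af_{1,a}(B_{1,a}x)\,|X_{1,a}(x)\wedge\zeta| .
\]
The resulting functions $g_2,\dots,g_{d-1}$ satisfy \eqref{f2} and \eqref{step}, and do not
depend on $b$. Apply \eqref{step} with $\zeta=X_{j+1}\wedge\dots\wedge X_{d-1}\wedge X_{d,b}$ for
$j=2,\dots,d-1$. Almost everywhere, the sum over $a$ and $b$ in the statement is then at most
$g_2\cdots g_{d-1}\,G$, where
\[
G(x)=\sum_b\|X_{d,b}(x)\|_{d-1,x}\,f_{d,b}(B_{d,b}x).
\]
The recursion is additive in the initial seminorm. So \eqref{count}, applied to each pair
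$(a,b)$, gives $\int_EG\le N(\sum_a\int f_{1,a})(\sum_b\int f_{d,b})$. H\"older's inequality for
the $d-1$ functions $G$ and $g_j\cdot(f_j\circ B_j)$ completes the proof.
\end{proof}

The wedge product appears here to the first power, as it does for straight tubes in
\cite{Z,ZK}. For general $C^2$ curves, with no control on intersections, Brazitikos and Carbery
\cite{BC} show that the second power cannot be improved. We do not know whether, for curves from
a definable family, the first power is admissible when all the maps are replaced by families.

\end{document}
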